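\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\depth}{depth}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The gluing theorem for binomial edge ideals]{An elementary proof of the gluing theorem for binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F65, Secondary 13C15, 13H10}
\keywords{Depth, Binomial edge ideal, Cohen--Macaulay, Free vertex}

\begin{abstract}
We give a short proof of the theorem of Rauf and Rinaldo on the depth and the Cohen--Macaulay property of the binomial edge ideal of two graphs glued at a free vertex. It uses no Gr\"obner basis, primary decomposition or free resolution.
\end{abstract}

\maketitle

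\section*{Introduction}

This note deals with binomial edge ideals of graphs that are assembled from two smaller graphs. Let $K$ be a field, $G$ a finite simple graph and $S=K[x_i,y_i: i\in V(G)]$. The \textit{binomial edge ideal}
\[
J_G=(x_iy_j-x_jy_i:\{i,j\}\in E(G))\subset S
\]
goes back to \cite{HH} and \cite{Oh}, where its Gr\"obner basis and its primary decomposition were found. Ene, Herzog and Hibi \cite{EHH} determined, for some classes of graphs, when it is Cohen--Macaulay.

Suppose that $G=G_1\cup G_2$, where $G_1$ and $G_2$ share a single vertex $v$ which is free in both, and let $S_1$, $S_2$ be their polynomial rings. The main theorem of Rauf and Rinaldo \cite[Theorem 2.7]{RR} says that
\[
\depth S/J_G=\depth S_1/J_{G_1}+\depth S_2/J_{G_2}-2,
\]
and that $J_G$ is Cohen--Macaulay exactly when both $J_{G_1}$ and $J_{G_2}$ are. They pass to the disjoint union of $G_1$ and $G_2$ and show, by a computation of $S$-pairs, that the two linear forms identifying the two copies of $v$ are a regular sequence.

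The simplest earlier proof we know is that of Herzog and Rinaldo \cite[Proposition 3]{HR}. It starts from the Gr\"obner basis theorem of \cite{HH}, itself proved by an analysis of $S$-pairs. A case study of the admissible paths through $v$ shows that, for a suitable labeling, the initial ideals of $J_{G_1}$ and $J_{G_2}$ involve disjoint sets of variables. The vanishing of Tor is then transferred from the initial ideals to the ideals. This gives the Betti numbers of $S/J_G$, from which one reads off the depth and, through the Hilbert series, the dimension (see \cite[Section 3]{KS}).

The proof given here uses nothing about $J_G$ except its generators, and it has two steps. In Proposition \ref{prop:free} we show that $x_v$ and $y_v$ are nonzerodivisors modulo the binomial edge ideal when $v$ is free. The reason is that the transpositions along the edges of a connected graph generate the symmetric group. In Lemma \ref{lem:regular} we observe that this alone makes the two linear forms a regular sequence, because a graded algebra on which $x_v$ is a nonzerodivisor is free over $K[x_v]$. The result of Rauf and Rinaldo, Theorem \ref{the:gluing} below, follows at once. In Section \ref{sec:cor}, which is not needed for the theorem, we recover from the same lemma the Betti numbers of \cite{HR} and the unmixedness criterion \cite[Proposition 2.6]{RR}.

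Several ingredients come from earlier work. The reduction to a regular sequence is the idea of \cite{RR}. The statement of Proposition \ref{prop:free} is known: it follows from \cite[Proposition 2.1]{RR} and the primary decomposition, and it is a case of \cite[Proposition 3.1]{ASS}. To prove it directly we read binomials as moves, as in \cite{DES}, and count letters on connected components. The same count appears in \cite[Lemma 2.4]{BBS}, where it is shown, by means of the Gr\"obner basis, to characterize the binomials in $J_G$. Our contribution is to replace the Gr\"obner basis in both steps by the two observations above.

\section{Preliminaries}\label{sec:pre}

We fix the terminology and list the general facts on which the proof relies.

Graphs are finite and simple, and need not be connected. A vertex $v$ of $G$ is \textit{free} if it lies in exactly one maximal clique, that is, in exactly one facet of the clique complex $\Delta(G)$. This clique contains every edge at $v$, so any two neighbors of a free vertex are adjacent.

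If $\Gamma$ is a connected graph, the transpositions $(k\;l)$ with $\{k,l\}\in E(\Gamma)$ generate all permutations of $V(\Gamma)$. Indeed, the identity $(k\;l)=(k\;p)(p\;l)(k\;p)$ gives every transposition, by induction on the distance from $k$ to $l$.

We call an element of a ring \textit{regular} if it is a nonzerodivisor. For standard graded $K$-algebras we use the following textbook facts (see \cite{BH}):
\begin{enumerate}
\item[(i)] depth and dimension are both additive under $\otimes_K$;
\item[(ii)] depth and dimension both drop by one modulo a regular linear form;
\item[(iii)] $\dim R-\depth R\geq 0$, with equality if and only if $R$ is Cohen--Macaulay.
\end{enumerate}
As usual, $J_G$ is called Cohen--Macaulay if $S/J_G$ is.

\section{Free vertices and gluing of graphs}\label{sec:gluing}

This section contains the whole proof. Free vertices enter only through the first statement.

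\begin{Proposition}\label{prop:free}
If $v$ is a free vertex of a graph $G$, then each of $x_v$ and $y_v$ is regular on $S/J_G$.
\end{Proposition}

\begin{proof}
By symmetry we consider only $x_v$. A \textit{move} replaces a monomial $w\,x_iy_j$ by $w\,y_ix_j$, where $i$ and $j$ are equal or adjacent in $G$. Write $m\sim m'$ if a sequence of moves leads from $m$ to $m'$. The differences $m-m'$ with $m\sim m'$ span $J_G$ over $K$, so the equivalence classes of monomials form a $K$-basis of $S/J_G$. Hence it suffices to show that $x_vm\sim x_vm'$ implies $m\sim m'$.

Let $x_vm\sim x_vm'$. Moves do not alter the indices, so the factors of $m$ and of $m'$ have the same list of indices $i_1,\ldots,i_d$, repetitions included. Set $i_0=v$, and let $\Gamma$ be the graph on $\{0,\ldots,d\}$ in which $k\neq l$ are joined when $i_k$ and $i_l$ are equal or adjacent. We represent a monomial with indices $i_0,\ldots,i_d$ by writing on each vertex $k$ of $\Gamma$ a letter $x$ or $y$, which stands for the factor $x_{i_k}$ or $y_{i_k}$. For $x_vm$ and $x_vm'$ we write $x$ on the vertex $0$. The moves are then the exchanges of letters along the edges of $\Gamma$. The number of letters $y$ on a connected component of $\Gamma$ depends only on the monomial, since vertices with equal index are joined, and no move changes it. So it is the same for $x_vm$ and $x_vm'$.

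As $v$ is free, any two neighbors of $0$ in $\Gamma$ are adjacent, and so deleting $0$ splits no component. Therefore $m$ and $m'$ have the same number of letters $y$ on each component of $\Gamma\setminus\{0\}$. Exchanges along edges realize every permutation of such a component, whence $m\sim m'$.
\end{proof}

From now on $G=G_1\cup G_2$, where $V(G_1)\cap V(G_2)=\{v\}$ and $v$ is free in $G_1$ and in $G_2$. For $i=1,2$ put $S_i=K[x_j,y_j:j\in V(G_i)]$ and $R_i=S_i/J_{G_i}$. Write $x=x_v$ and $y=y_v$, and set
\[
A=R_1\otimes_K R_2,\qquad l_x=x\otimes 1-1\otimes x,\qquad l_y=y\otimes 1-1\otimes y.
\]
Since $S=S_1\otimes_{K[x,y]}S_2$ and $J_G=J_{G_1}S+J_{G_2}S$, we have
\begin{equation}\label{eq:quot}
A/(l_x)=R_1\otimes_{K[x]}R_2,\qquad A/(l_x,l_y)=R_1\otimes_{K[x,y]}R_2=S/J_G.
\end{equation}

\begin{Lemma}\label{lem:regular}
The sequence $l_x,l_y$ is regular on $A$.
\end{Lemma}

\begin{proof}
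Let $(C,z)$ be either $(K,x)$ or $(K[x],y)$. By \eqref{eq:quot} we have to show that $l_z$ is regular on $R_1\otimes_C R_2$.

Choose a graded subspace $W$ with $R_2=W\oplus xR_2$. By Proposition \ref{prop:free}, $x$ is regular on $R_2$, so $R_2=W\oplus xW\oplus x^2W\oplus\cdots$ is free over $K[x]$. Thus in both cases $R_2$ is free over $C$, and $R_1\otimes_C R_2$ is free over $R_1$. Since $z$ is regular on $R_1$, again by Proposition \ref{prop:free}, the element $z\otimes 1$ is regular on $R_1\otimes_C R_2$.

Now grade $R_2$ by counting only the variables with the same letter as $z$. The ring $C$ lies in degree $0$, so this induces a grading of $R_1\otimes_C R_2$ in which $z\otimes 1$ has degree $0$ and $1\otimes z$ has degree $1$. If $f\neq 0$ has lowest nonzero component $f_e$, then the component of $l_zf$ in degree $e$ is $(z\otimes 1)f_e\neq 0$.
\end{proof}

\begin{Theorem}[Rauf--Rinaldo]\label{the:gluing}
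Suppose that $G=G_1\cup G_2$, where $G_1$ and $G_2$ have exactly one common vertex, which is free in both. Then
\begin{align*}
\depth S/J_G&=\depth S_1/J_{G_1}+\depth S_2/J_{G_2}-2,\\
\dim S/J_G&=\dim S_1/J_{G_1}+\dim S_2/J_{G_2}-2.
\end{align*}
In particular, $J_G$ is Cohen--Macaulay if and only if both $J_{G_1}$ and $J_{G_2}$ are.
\end{Theorem}

\begin{proof}
By \eqref{eq:quot} and Lemma \ref{lem:regular}, $S/J_G$ is the quotient of $R_1\otimes_K R_2$ by a regular sequence of two linear forms. So (i) and (ii) give both formulas. Subtracting them we get
\[
\dim S/J_G-\depth S/J_G=(\dim R_1-\depth R_1)+(\dim R_2-\depth R_2),
\]
and the last assertion follows from (iii).
\end{proof}

\section{Betti numbers and unmixedness}\label{sec:cor}

Keeping the hypotheses and the notation of Lemma \ref{lem:regular}, we derive two known companions of Theorem \ref{the:gluing}. The first is \cite[Proposition 3]{HR}. We obtain it from the regular sequence in the way the regularity is obtained in \cite[Theorem 3.1]{JNR}. Write $B_M(s,t)=\sum_{i,j}\beta_{ij}(M)s^it^j$, where the graded Betti numbers of $S/J_G$, $R_1$, $R_2$ are taken over $S$, $S_1$, $S_2$ respectively.

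\begin{Corollary}\label{cor:betti}
One has $B_{S/J_G}(s,t)=B_{R_1}(s,t)\,B_{R_2}(s,t)$.
\end{Corollary}

\begin{proof}
The tensor product over $K$ of the minimal graded free resolutions of $R_1$ and $R_2$ is the minimal graded free resolution of $A$ over $S_1\otimes_K S_2$. The sequence $l_x,l_y$ is regular on this polynomial ring and on $A$. Hence the resolution stays exact, and minimal, modulo $(l_x,l_y)$, and it then resolves $S/J_G$ over $S$.
\end{proof}

The second is \cite[Proposition 2.6]{RR}, which was proved there by listing the minimal primes of $J_G$. Only here do we quote a result on binomial edge ideals, namely that they are radical \cite[Corollary 2.2]{HH}.

\begin{Corollary}\label{cor:unmixed}
The following are equivalent:
\begin{enumerate}
\item[(a)] both $J_{G_1}$ and $J_{G_2}$ are unmixed;
\item[(b)] $J_G$ is unmixed.
\end{enumerate}
\end{Corollary}

\begin{proof}
A radical ideal is unmixed if and only if its quotient ring is equidimensional. The dimensions of the irreducible components of $A$ are the sums of those of $R_1$ and $R_2$, so (a) says that $A$ is equidimensional. Let $d=\dim A$, so that $\dim S/J_G=d-2$.

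(a) $\Rightarrow$ (b): By Krull's height theorem, every component of $S/J_G=A/(l_x,l_y)$ has dimension at least $d-2$, hence exactly $d-2$.

(b) $\Rightarrow$ (a): Let $P$ be an associated prime of $A$. The module $M=(0:_AP)$ has support $V(P)$. As $l_x$ is regular, we have $l_x\notin P$ and $M\cap l_xA=l_xM$. Thus $M/l_xM$ is a submodule of $A/(l_x)$ with support $V(P+(l_x))$. Since $P$ is homogeneous, it follows that $A/(l_x)$ has an associated prime of dimension $\dim A/P-1$. Repeating this step with $l_y$, we find an associated prime of $S/J_G$ of dimension $\dim A/P-2$. Now (b) gives $\dim A/P=d$.
\end{proof}

\end{document}
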